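\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Subject}[1]{\paragraph{#1.}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\D}{\mathcal{D}}

\title{On the Determinisation of Alternating Parity\\ Good-for-Games Automata: A Direct Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An alternating automaton is good for games (GFG) if both players can make their choices correctly without looking ahead in the input. Boker, Kuperberg, Lehtinen and Skrzypczak proved that an alternating GFG parity automaton with $n$ states and $k$ priorities has a deterministic equivalent with $2^{O(nk\log nk)}$ states and the same priorities. Their proof relies on Safra--Piterman determinisation and on the positional determinacy of Rabin games.

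We give a short, self-contained proof of the same bound that needs neither theorem. Playing the two GFG strategies against each other yields an infinite deterministic automaton. We sort its states into exponentially many types and keep a least state of each type.
\end{abstract}

\section{Introduction}

\emph{Good-for-games} (GFG) automata~\cite{HP06}, also called \emph{history-deterministic}~\cite{Col09}, are automata whose choices can be made as the input arrives. They can replace deterministic automata in the solution of games, and may be exponentially smaller~\cite{KS15}. Recent work has addressed their recognition~\cite{LP25}, their succinctness under the B\"uchi condition~\cite{CPT26}, and their use as canonical representations of $\omega$-regular languages~\cite{CLW26}.

The notion extends to alternating automata~\cite{Col13,BL19}, whose determinisation is doubly exponential in general. Boker and Lehtinen~\cite{BL19} showed that an alternating GFG automaton has a deterministic equivalent of the same index, and that one exponential suffices for the B\"uchi and coB\"uchi conditions. Boker, Kuperberg, Lehtinen and Skrzypczak~\cite{BKLS20} settled the parity case: from $n$ states and $k$ priorities they obtain a deterministic automaton with $2^{O(nk\log nk)}$ states and the same priorities.

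Their proof, the only one we know, has three stages. First, they remove alternation from the automaton and from its dual, by applying Safra--Piterman determinisation~\cite{Saf88,Pit07} over an alphabet of local strategies. Next, they show that the two resulting automata are GFG, using a further deterministic automaton and the positional determinacy of Rabin games on infinite arenas~\cite{Kla94}. Finally, they define two more Rabin games and combine positional strategies in these games into a deterministic automaton.

\Subject{A direct proof}
We prove the same theorem without removing alternation and without solving any game. The two GFG strategies, played against each other, assign a priority to every nonempty finite word. This makes the tree $\Sigma^*$ an infinite deterministic automaton with the right language and the right priorities. It remains to make it finite. We attach $O(nk)$ ranks to each word, classify words by the relative order and age of their ranks, and redirect every transition to a least word of the same type as its target. Two short lemmas on well-orders justify this step, and no outside result is invoked.

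\Subject{Origins of the ideas}
Combining two GFG strategies to obtain a deterministic automaton is the method of~\cite{BKKS13,BL19}. There the strategies have finite memory, while ours are arbitrary. Lemma~\ref{lem:sig} is a variant of the Rabin measures of Klarlund and Kozen~\cite{KK91}, and following a history of least signature is the classical device of~\cite{EJ91,Kla94}. Kozen~\cite{Koz88} made ordinal-annotated models of the $\mu$-calculus finite by means of well-quasi-orders, which do not give an exponential bound. The rule by which we update lists is the one L\"oding and Pirogov~\cite{LP19} use for age ranks, and is related to the records of~\cite{Pit07,Sch09}. What we believe to be new is Lemma~\ref{lem:fold}: applying this rule to ordinals, and choosing lexicographically least lists, gives the exponential bound directly.

\paragraph{Roadmap.}
Section~\ref{sec:prelim} fixes notation. Section~\ref{sec:gfg} recalls GFG automata and defines the infinite deterministic automaton, and Section~\ref{sec:det} makes it finite. All proofs are given in full.

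\section{Preliminaries}\label{sec:prelim}

\Subject{Words and automata}
We write $\epsilon$ for the empty word, and ``almost all'' for ``all but finitely many''. An \emph{alternating parity automaton} $\A=(\Sigma,Q,\iota,\delta,\alpha)$ has a finite alphabet $\Sigma$, a finite set of states $Q$, an initial state $\iota$, a positive Boolean formula $\delta(q,a)$ over $Q$ for each state $q$ and letter $a$, and a labelling $\alpha\colon Q\times\Sigma\times Q\to\Gamma$ by a finite set $\Gamma\subseteq\mathbb{N}$ of \emph{priorities}. It is \emph{deterministic} if each $\delta(q,a)$ is a single state. Its \emph{index} is $|\Gamma|$, and its \emph{size} is the largest of $|\Sigma|$, $|Q|$, $|\Gamma|$ and the total length of its formulas.

A bounded infinite sequence of natural numbers is \emph{even} or \emph{odd} according to the parity of the greatest number that occurs in it infinitely often.

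\Subject{Model-checking games}
In a \emph{round} from $q$ over $a$, two players descend through $\delta(q,a)$, Eve choosing at disjunctions and Adam at conjunctions, until they reach a state $q'$. The priority of the round is $\alpha(q,a,q')$, and the next round starts from $q'$. A \emph{play} over $w=a_0a_1\ldots$ starts from $\iota$ and consists of rounds over $a_0,a_1,\ldots$ In the \emph{model-checking game} on $w$, Eve wins such a play if its sequence of priorities is even, and Adam wins otherwise. The language $L(\A)$ consists of the words on which Eve has a winning strategy.

\Subject{Well-orders}
We write $\omega_1$ for the set of countable ordinals. Tuples of a fixed length over a well-ordered set are compared lexicographically. This is again a well-order, and truncating tuples to a common length preserves $\le$.

\section{Good-for-Games Alternating Automata}\label{sec:gfg}

\begin{definition}[Letter games and GFG automata~\cite{BL19}]
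In a player's \emph{letter game}, the opponent picks a letter before each round, so that a word $w$ and a play over $w$ are built together. Eve wins a play of her letter game if $w\notin L(\A)$ or the sequence of priorities is even. Adam wins a play of his if $w\in L(\A)$ or the sequence of priorities is odd. The automaton is \emph{GFG} if both players have winning strategies in their own letter games.
\end{definition}

Fix a GFG automaton $\A$ and such strategies, $\sigma$ for Eve and $\tau$ for Adam. They may use unbounded memory. A \emph{history} is a finite sequence of consecutive rounds from $\iota$, recorded with all letters and choices. For $\pi\in\{\sigma,\tau\}$, a \emph{$\pi$-history} is one that agrees with $\pi$.

Neither strategy picks letters, and together they make all the other choices. Hence over each nonempty finite word $u$ there is exactly one history that agrees with both. Let $c(u)\in\Gamma$ be the priority of its last round. As both strategies are winning,
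\begin{equation}\label{eq:c}
a_0a_1\ldots\in L(\A)\quad\Longleftrightarrow\quad \text{the sequence } c(a_0),\,c(a_0a_1),\,\ldots\text{ is even.}
\end{equation}
Thus $\Sigma^*$, with a transition of priority $c(ua)$ from $u$ to $ua$, is an infinite deterministic automaton for $L(\A)$.

We record how each strategy compares with this automaton. Let $T_\pi$ be the countable tree of $\pi$-histories, with an edge from $h$ to $h'$ when $h'$ extends $h$ by one round. If $h'$ is over $ua$ and its last round has priority $\gamma$, label this edge by
\[
(c(ua)+1,\ \gamma)\ \text{ in } T_\sigma,\qquad\qquad (c(ua),\ \gamma+1)\ \text{ in } T_\tau .
\]
Call an infinite sequence of edges labelled by pairs \emph{good} if its labels form an even sequence in at least one coordinate.

\begin{lemma}\label{lem:good}
All infinite paths of $T_\sigma$ and of $T_\tau$ are good.
\end{lemma}

\begin{proof}
Such a path follows a suffix of a play over some word $w$. In $T_\sigma$, the first coordinate is even if $w\notin L(\A)$, by~\eqref{eq:c}, and otherwise the second is, since $\sigma$ wins. In $T_\tau$, the first coordinate is even if $w\in L(\A)$, and otherwise the second is, since $\tau$ wins.
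\end{proof}

\section{Determinisation of Alternating GFG Parity Automata}\label{sec:det}

We now prove the determinisation theorem of~\cite{BKLS20}, with an explicit bound.

\begin{theorem}\label{thm:main}
Every alternating GFG parity automaton $\A$ with $n$ states and index $k$ is equivalent to a deterministic parity automaton $\D$ with the same set of priorities and at most
\[
(16n^2k^2+1)^{4nk}=2^{O(nk\log nk)}
\]
states. In particular, $\D$ has the index of $\A$, and its size is at most exponential in that of $\A$.
\end{theorem}

A run of $\D$ will alternate between steps in the tree $\Sigma^*$ and jumps to other nodes. We therefore have to handle sequences of edges that are not paths. The following definition isolates the one property of paths that we need.

\begin{definition}
A sequence $(x_t,y_t)_{t\in\mathbb{N}}$ of pairs from a well-ordered set is \emph{tame} if either $x_t<y_t$ for infinitely many $t$, or there is a $z$ such that $x_t=y_t=z$ for almost all $t$.
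\end{definition}

Think of $x_t$ and $y_t$ as the ranks of the source and the target of the $t$-th edge. Along a path we have $y_t=x_{t+1}$, and tameness is just well-foundedness. Directly from the definition,
\begin{equation}\label{eq:mono}
\text{if $(x_t,y_t)_t$ is tame and $y'_t\ge y_t$ for all $t$, then $(x_t,y'_t)_t$ is tame.}
\end{equation}
We first find ranks for which tameness implies goodness, and then jumps that preserve tameness.

\subsection{Signatures}

\begin{lemma}\label{lem:sig}
Let $G$ be a countable directed graph with edge labels in $\Gamma_1\times\Gamma_2$, for finite $\Gamma_1,\Gamma_2\subseteq\mathbb{N}$, in which all infinite paths are good. Let $d=|\Gamma_1|+|\Gamma_2|$. One can give each vertex $v$ a \emph{signature} $\mu(v)\in\omega_1^d$, with prefix of length $i$ denoted $\mu_i(v)$, so that the following holds. Any sequence of edges $(v_t,v'_t)_t$ is good, provided that $(\mu_i(v_t),\mu_i(v'_t))_t$ is tame for each $i=1,\ldots,d$.
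\end{lemma}

\begin{proof}
We use induction on $d$. If $G$ has no edges, in particular if $d\le1$, any $\mu$ will do.

Choose a vertex from which the fewest labels are reachable, and let $B$ be the subgraph reachable from it. No edge leaves $B$, and by minimality every label in $B$ is reachable from every vertex of $B$. Remove $B$ and repeat, transfinitely, on the remaining graph. This partitions the vertices into \emph{blocks} $B_\xi$, indexed by countable ordinals, so that the index never increases along an edge.

Suppose that $B_\xi$ contains an edge. Concatenating finite paths gives an infinite path in $B_\xi$ on which every label of $B_\xi$ occurs infinitely often. This path is good, so in some coordinate $j$ the greatest priority $\gamma$ in $B_\xi$ is even. Call the edges of $B_\xi$ with $\gamma$ in coordinate $j$ its \emph{top edges}. After deleting them from $B_\xi$, and $\gamma$ from $\Gamma_j$, the induction hypothesis gives signatures $\nu(v)\in\omega_1^{d-1}$ on $B_\xi$. On blocks without edges choose $\nu$ arbitrarily. Put $\mu(v)=(\xi,\nu(v))$ for $v\in B_\xi$.

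Consider a sequence of edges as in the statement. Since $\mu_1$ never increases along an edge, tameness for $i=1$ places almost all of them in a single block. If infinitely many are top edges, the sequence is good. Otherwise some suffix lies in this block and avoids its top edges. Within the block, tameness for $\mu_{i+1}$ is tameness for $\nu_i$, so the suffix is good by induction.
\end{proof}

\subsection{Folding a Ranked Tree}

The next lemma selects the jumps. It holds for arbitrary ranks and does not involve an acceptance condition.

\begin{lemma}\label{lem:fold}
Let $S$ be a set of $m$ elements and $W$ a well-ordered set. For each $u\in\Sigma^*$, let $r_u$ be a partial function from $S$ to $W$. There is a map $u\mapsto[u]$ from $\Sigma^*$ to $\Sigma^*$, taking at most $(m^2+1)^m$ values, such that:
\begin{enumerate}
\item[(a)] $r_u$ and $r_{[u]}$ have the same domain;
\item[(b)] for all sequences of words $u_t$, letters $a_t$ and elements $s_t\in\operatorname{dom} r_{u_t}$ with $u_{t+1}=[u_ta_t]$, the sequence $\bigl(r_{u_t}(s_t),\,r_{u_ta_t}(s_{t+1})\bigr)_t$ is tame.
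\end{enumerate}
\end{lemma}

\begin{proof}
\emph{Construction.} Let $X_u$ be the image of $r_u$. We arrange $X_u$ in a list $\ell_u$ without repetitions. The list $\ell_\epsilon$ is increasing, and $\ell_{ua}$ is obtained from $\ell_u$ as follows:
\begin{itemize}
\item round each entry $x$ down to the greatest element of $X_{ua}$ that is at most $x$, and erase the entry if there is no such element;
\item erase repetitions, keeping first occurrences;
\item append the missing elements of $X_{ua}$ in increasing order.
\end{itemize}
For example, $\ell_u=(9,4,7,1)$ and $X_{ua}=\{2,3,8\}$ give $\ell_{ua}=(8,3,2)$.

The \emph{type} of $u$ records, for each $s\in S$, whether $r_u(s)$ is defined and, if so, its positions in $\ell_u$ and in the increasing enumeration of $X_u$. There are at most $(m^2+1)^m$ types. If $u$ and $v$ have the same type, then the increasing bijection $X_u\to X_v$ sends each $r_u(s)$ to $r_v(s)$, and sends $\ell_u$ to $\ell_v$ entry by entry. For each type that occurs, fix a word of that type whose list is lexicographically least. Let $[u]$ be the word fixed for the type of $u$. Then (a) holds.

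\smallskip
\emph{Proof of (b).} Write $x_t=r_{u_t}(s_t)$ and $y_t=r_{u_ta_t}(s_{t+1})$. Let $f_t\colon X_{u_ta_t}\to X_{u_{t+1}}$ be the increasing bijection, so that $f_t(y_t)=x_{t+1}$. Assume that $y_t\le x_t$ for almost all $t$, since otherwise we are done. From now on we only consider sufficiently large $t$.

Call $p\ge0$ \emph{stable} if, for almost all $t$, the list $\ell_{u_t}$ has at least $p$ entries and none of the first $p$ is erased in forming $\ell_{u_ta_t}$. As $0$ is stable and no number above $m$ is, there is a greatest stable $p$. Along
\[
\ell_{u_t},\quad \ell_{u_ta_t},\quad \ell_{u_{t+1}},\quad \ell_{u_{t+1}a_{t+1}},\quad\ldots
\]
the prefix of length $p$ never increases lexicographically, since we alternately round down and pass to a least list. So this prefix is eventually constant. Let $F$ consist of its entries together with a new element $\infty$ above $W$. Setting $f_t(\infty)=\infty$, we see that $f_t$ fixes $F$ pointwise.

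Let $z_t$ be the least element of $F$ with $z_t\ge x_t$. From $y_t\le x_t\le z_t$ we get
\begin{equation}\label{eq:z}
x_{t+1}=f_t(y_t)\le f_t(z_t)=z_t,\qquad\text{with equality only if } y_t=x_t=z_t .
\end{equation}
Hence $z_{t+1}\le z_t$, and $z_t$ is eventually equal to some $z$. If $x_t=z$ infinitely often, then applying~\eqref{eq:z} backwards gives $x_t=y_t=z$ for almost all $t$, as required.

Suppose instead that $x_t<z$ for almost all $t$. Let $j_t$ be the first position of $\ell_{u_t}$ whose entry lies in the interval $[x_t,z)$. It exists because $x_t$ is an entry, and $j_t>p$ because the interval is disjoint from $F$. Since $y_t\in X_{u_ta_t}$ and $y_t\le x_t$, this entry is rounded to a value in $[y_t,z)$. If $e_t$ of the first $j_t$ entries are erased, that value occurs among the first $j_t-e_t$ entries of $\ell_{u_ta_t}$. Its image under $f_t$ lies in $[x_{t+1},z)$ and has the same position in $\ell_{u_{t+1}}$. Therefore
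\[
j_{t+1}\le j_t-e_t ,
\]
and so $e_t=0$ for almost all $t$. As $j_t\ge p+1$, this makes $p+1$ stable, a contradiction.
\end{proof}

\subsection{Single-Exponential Determinisation}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemmas~\ref{lem:good} and~\ref{lem:sig}, each tree $T_\pi$ has signatures $\mu^\pi$ of length $2k$. Among the $\pi$-histories over $u$ that end in the state $q$, if there are any, fix one of least signature and call it $h^\pi(u,q)$. It also minimises every prefix $\mu^\pi_i$. Apply Lemma~\ref{lem:fold} to
\[
S=\{\sigma,\tau\}\times Q\times\{1,\ldots,2k\},\qquad r_u(\pi,q,i)=\mu^\pi_i\bigl(h^\pi(u,q)\bigr),
\]
where $W=\bigcup_{i=1}^{2k}\omega_1^i$ is ordered by length and then lexicographically.

The states of $\D$ are the values of the map $u\mapsto[u]$, and the initial state is $[\epsilon]$. From a state $u$, the letter $a$ leads to $[ua]$ with priority $c(ua)\in\Gamma$. Since $|S|=4nk$, the number of states is as claimed.

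Fix a word $w=a_0a_1\ldots$, let $u_0,u_1,\ldots$ be the run of $\D$ on it, and let $c_t=c(u_ta_t)$ be the priorities of this run. For $\pi\in\{\sigma,\tau\}$, give the owner of $\pi$ the following strategy $\pi'$ in the model-checking game of $\A$ on $w$:
\begin{quote}
In round $t$, from the state $q_t$, play as $\pi$ would over the letter $a_t$ after the history $h_t=h^\pi(u_t,q_t)$.
\end{quote}
Whatever the opponent does, this round extends $h_t$ to a $\pi$-history $h'_t$ over $u_ta_t$ that ends in $q_{t+1}$. By Lemma~\ref{lem:fold}(a), the existence of $h'_t$ implies that $h_{t+1}$ is defined. In the same way, the empty history shows that $h_0$ is defined. So $\pi'$ is well defined.

Take any play that agrees with $\pi'$, with priorities $\gamma_0,\gamma_1,\ldots$ Each $(h_t,h'_t)$ is an edge of $T_\pi$, and for every $i$,
\[
\mu^\pi_i(h_t)=r_{u_t}(\pi,q_t,i),\qquad \mu^\pi_i(h'_t)\ge r_{u_ta_t}(\pi,q_{t+1},i).
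\]
By Lemma~\ref{lem:fold}(b) with $s_t=(\pi,q_t,i)$, and by~\eqref{eq:mono}, the sequence $(\mu^\pi_i(h_t),\mu^\pi_i(h'_t))_t$ is tame. By Lemma~\ref{lem:sig}, the sequence of edges $(h_t,h'_t)_t$ is good.

If $\D$ accepts $w$, take $\pi=\sigma$. The labels of these edges are $(c_t+1,\gamma_t)$, and their first coordinates form an odd sequence, so $(\gamma_t)_t$ is even. Thus $\sigma'$ is winning and $w\in L(\A)$.

If $\D$ rejects $w$, take $\pi=\tau$. The labels are $(c_t,\gamma_t+1)$, and again their first coordinates form an odd sequence, so $(\gamma_t)_t$ is odd. Thus $\tau'$ defeats every strategy of Eve, and $w\notin L(\A)$.
\end{proof}

\section{Conclusions}

A single-exponential deterministic automaton can be read off any pair of GFG strategies, by keeping some nodes of the tree that they define and redirecting the transitions. The index is preserved because every transition keeps its priority. The argument proves the existence statement of~\cite{BKLS20} in full, with the same bound. Since it selects states by comparing ordinals, it does not provide an exponential-time algorithm for computing $\D$, nor the separate result of~\cite{BKLS20} that GFGness is decidable in exponential time.

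\end{document}
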